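\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}

\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[nameinlink,noabbrev,capitalise]{cleveref}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{corollary}{Corollary}{Corollaries}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Z}{\mathbb Z}
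\newcommand{\F}{\mathbb F}

\title{Sparse Convolution at the Cost of Dense Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B\in\Z^n$, let $t$ be the largest support size among $A$, $B$ and $A\star B$, and let $D(t)$ be the time for a dense convolution of length $t$. For nonnegative vectors we give a Las Vegas algorithm that runs in $O(D(t)+t\log\log t)$ time, both in expectation and with probability $1-1/\mathrm{poly}(t)$. For vectors with entries of either sign we give a Monte Carlo algorithm with expected time $O(D(t)+(t+w)\log^{O(1)}w)$, where $w$ is the bit length of the indices and entries. With the Fast Fourier Transform the second bound is $O(t\log t)$ whenever $w\le2^{(\log t)^\gamma}$, for an absolute constant $\gamma>0$. Previously $O(t\log t)$ time was known for signed vectors only when $n\le t^{2-\Omega(1)}$~\cite{JX24}. With the integer multiplication algorithm of the recent preprint~\cite{OAI26}, both of our algorithms take $o(t\log t)$ time when the length and entries are polynomial in $t$. The first algorithm selects its hash functions by testing them on a sample of the output. The second suppresses the carries of an almost-additive hash with a polynomial window, and decodes each window by a numerically stable Pad\'e approximation.
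\end{abstract}

\section{Introduction}

Given $A,B\in\Z^n$ as lists of nonzero entries, the sparse convolution problem asks for the nonzero entries of $C=A\star B$, where $C_z=\sum_{x+y=z}A_xB_y$. Let $t$ be the largest of the three support sizes, let $\Delta$ be the largest absolute value of an input entry, and let $w=\Theta(\log(n\Delta))$ be the bit length of the indices and entries. The problem contains dense convolution of length $\Theta(t)$, so the natural target is the time $D(t)$ of the dense problem. The Fast Fourier Transform (FFT) gives $D(t)=O(t\log t)$.

For nonnegative vectors, Cole and Hariharan~\cite{CH02} achieved $O(t\log^2n)$ time. Bringmann, Fischer, and Nakos~\cite{BFN21} gave a Monte Carlo reduction to the dense problem, with time $O(D(t)+t\log^2(\log(t)/\delta)+w^{O(1)})$ for error probability $\delta$, and later a Las Vegas algorithm with expected time $O(t\log t\log\log t)$~\cite{BFN22}. Jin and Xu~\cite{JX24} obtained a Las Vegas algorithm that takes $O(t\log t)$ time with probability $1-1/t$. Vaughn~\cite{Vau26} gave a much simpler one that takes $O(t\log t)$ expected time, and $O(t\log t\log(1/\delta))$ time with probability $1-\delta$. Neither of the last two results is a reduction to dense convolution. This distinction now matters, since a recent preprint multiplies integers in $o(n\log n)$ time~\cite{OAI26}.

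Less is known when entries may be negative and terms may cancel. Near-linear algorithms exist~\cite{Nak20,HCQG26}, but, as discussed in~\cite{JX24}, the known approaches take $\Omega(t\log^2t)$ time. Bringmann, Fischer, and Nakos~\cite[Questions~4 and~5]{BFN21} asked whether $O(t\log t+w^{O(1)})$ time is possible, and whether the sparse and dense signed problems are equivalent. Jin and Xu~\cite{JX24} reached $O(t\log t)$ time when $n\le t^{2-\Omega(1)}$ and $\log\Delta\le2^{\log t/(\log\log t)^{O(1)}}$.

We prove two reductions. The first strengthens the theorems of~\cite{JX24,Vau26} for all $n$ and $\Delta$.

\begin{restatable}[Nonnegative convolution]{theorem}{nonnegthm}
\label{thm:nonneg}
For $A,B\in\Z_{\ge0}^n$, a Las Vegas algorithm computes $A\star B$ in $O(D(t)+t\log\log t)$ expected time. Given $0<\delta\le1/2$, it can be run so that with probability at least $1-\delta$ its running time is
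\[
 O\left(\bigl(D(t)+t\log\log t\bigr)\left(1+\frac{\log(1/\delta)}{\log t}\right)\right).
\]
\end{restatable}

The second removes the hypothesis of nonnegativity.

\begin{restatable}[Signed convolution]{theorem}{signedthm}
\label{thm:signed}
Fix a constant $c$. For $A,B\in\Z^n$, a Monte Carlo algorithm computes $A\star B$ with error probability at most $(t+2)^{-c}$ in expected time
\[
 O\bigl(D(t)+(t+w)\log^{O(1)}w\bigr).
\]
\end{restatable}

With the FFT, \cref{thm:signed} gives $O(t\log t)$ time whenever $w\le2^{(\log t)^\gamma}$, for an absolute constant $\gamma>0$. This answers the first question above for a range that includes all quasipolynomial $n$ and $\Delta$. It answers the second whenever $D(t)$ dominates the additive term, a proviso that is also needed in the nonnegative equivalence of~\cite{BFN21}. Only the following corollary depends on~\cite{OAI26}.

\begin{restatable}{corollary}{fastcor}
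\label{cor:fast}
Suppose that a multitape Turing machine multiplies $k$-bit integers in $O(k(\log k)^{1-\kappa})$ steps, where $0<\kappa<1$; this is the main theorem of~\cite{OAI26}, with $\kappa=2^{-182}$. If $n\Delta\le t^{O(1)}$, then both algorithms take $O(t(\log t)^{1-\kappa})$ expected time. For every constant $c$, the Las Vegas algorithm can be run to meet this bound with probability $1-t^{-c}$.
\end{restatable}

We do not obtain $O(t\log t+w^{O(1)})$ time for signed vectors and all $w$. In particular, for short vectors the range of $\Delta$ in~\cite{JX24} is larger than ours. The time bound of \cref{thm:signed} holds only in expectation, and both algorithms are randomized.

\paragraph{Technical overview.}
For nonnegative vectors we start from the recovery pass of~\cite{BFN22,Vau26}. It hashes a lifted instance additively and reads off every term that is alone in its bucket. As in~\cite{BFN21}, the number of unrecovered terms can be made to fall doubly exponentially, so $O(\log\log t)$ passes suffice. The difficulty is that one unlucky hash function spoils a pass with constant probability. Jin and Xu~\cite{JX24} test hash functions against the whole output support, which they first compute by a separate Monte Carlo algorithm. We show that two samples of size about $t^{3/4}$ are enough, and that they can be computed reliably. One bucket of a hash with range $p\approx t^{1/4}$ is a union of $p$ smaller sumsets. These can be computed with \emph{independent} randomness, so their total running time is sharply concentrated.

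For signed vectors lifting fails, because products that cancel in $A\star B$ can have different carries. We instead map the indices to a circle by an exactly additive map and cut the circle into $\Theta(t/w)$ blocks. One dense convolution of length $O(t)$ gives the first $\Theta(w)$ moments of every output block. Carries move some products into a neighboring block. In a window made of consecutive blocks, however, this only matters at the two ends. We weight the window by a polynomial that is $2^{-\Theta(w)}$ near its ends, which makes the uncancelled products negligible. Windows and local expansions are familiar from sparse and nonequispaced Fourier transforms~\cite{DR93,HIKP12}; using those algorithms directly gives $O(t\log^2(n\Delta))$ time~\cite{BFN21}. We avoid the extra logarithm by letting each window hold $\Theta(w)$ terms.

It remains to recover these terms from $\Theta(w)$ noisy moments. This is Prony's problem, which also appears within buckets in~\cite{BFN21,JX24}. Exact arithmetic would be too slow here, as it creates numbers with about $w^2$ bits. We use a pivoted fixed-point version of the approximant basis algorithm of~\cite{BL94,GJV03}. It may amplify errors by $2^{O(w)}$, but we place the poles of the generating function so close to the origin that we gain a larger factor of the same form. Each window is then decoded in $w\log^{O(1)}w$ time.

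\section{Preliminaries}

Let $[n]=\{0,\dots,n-1\}$. For a vector or polynomial, $\norm{\cdot}$ denotes the sum of the absolute values of its coefficients. We assume that $A$ and $B$ are nonzero, and put $a=|\supp A|$, $b=|\supp B|$ and $t=\max\{a,b,|\supp C|\}$. Thus $\max\{a,b\}\le t\le ab$. For nonnegative vectors $t=|\supp C|$, since $\supp C$ contains translates of both input supports. Logarithms have base two, and in running times they are understood to be at least $1$.

Set $w=\lceil\log(4n(\Delta+1))\rceil$. We use a word RAM with words of $\Omega(w)$ bits, on which arithmetic on $O(w)$-bit integers and drawing a uniform integer from a given range take constant time. Sorting $k$ records by $O(w)$-bit keys takes $O(k\log\log k)$ time deterministically~\cite{Han04}.

The function $D(m)\ge m$ bounds the time of a deterministic algorithm that convolves two length-$m$ integer vectors with $w$-bit entries. We assume that $D(m)/m$ is nondecreasing, that $D(2m)\le4D(m)$, and, by the FFT, that $D(m)=O(m\log m)$. By splitting entries and padding, a cyclic or two-dimensional convolution of total size $O(m)$ with $O(w)$-bit entries takes $O(D(m))$ time.

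Both algorithms use the multiplicative hashing of~\cite{DHKP97}. Let $Q$ be the least power of two with $Q\ge2n$. For an odd $\sigma\in[Q]$ and an integer $M\ge1$, define
\[
 \pi_{\sigma,M}(x)=\frac MQ\,(\sigma x\bmod Q)\in[0,M).
\]
Viewed as a map to the circle $\mathbb R/M\Z$, it is additive, and it is injective on $[Q]$. We write $\dist$ for distance on this circle.

\begin{lemma}
\label{lem:circle}
For distinct $z,z'\in[Q]$, a uniform odd $\sigma\in[Q]$, and any $\tau>0$,
\[
 \Pr\bigl[\dist(\pi_{\sigma,M}(z),\pi_{\sigma,M}(z'))\le\tau\bigr]\le4\tau/M.
\]
\end{lemma}

\begin{proof}
Let $2^v$ be the largest power of two dividing $z-z'$. Then $\sigma(z-z')$ is uniform among the $Q/2^{v+1}$ odd multiples of $2^v$ modulo $Q$. The interval $[-x,x]$ contains no such multiple if $x<2^v$, and at most $2x/2^v$ otherwise. Take $x=\tau Q/M$.
\end{proof}

Both algorithms also use the following schedule, a variant of the error correction step of~\cite{BFN21}. For $S\ge4$, put
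\begin{equation}
\label{eq:schedule}
 I=\lceil\log\log S\rceil,\qquad m_i=2^{8-i}S,\qquad r_i=2^{1-2i-2^i}S.
\end{equation}
Then $r_0=S$, $r_I<1$, and $r_{i+1}=2^{i+5}r_i^2/m_i$. Moreover $m_i\ge S/\log S$ for $i<I$, and $\sum_{i<I}D(O(m_i))=O(D(S))$.

\begin{lemma}
\label{lem:schedule}
Let $X_0,\dots,X_I$ be nonnegative integer random variables with $X_0\le S$ and $\mathbb E[X_{i+1}\mid X_0,\dots,X_i]\le X_i^2/m_i$. Then $X_I=0$ with probability at least $15/16$.
\end{lemma}

\begin{proof}
Given $X_i\le r_i$, Markov's inequality shows that $X_{i+1}>r_{i+1}$ has probability at most $2^{-i-5}$. These probabilities sum to less than $1/16$.
\end{proof}

\section{Lifting and Recovery Passes}
\label{sec:lift}

In this section and the next, $A$ and $B$ are nonnegative. We first recall the recovery machinery of~\cite{BFN22,Vau26}, in a form that combines their length reduction and lift into one step.

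Fix a sparsity guess $T\ge\max\{a,b,T_0\}$, where $T_0$ is a sufficiently large absolute constant, and set
\[
 d=15,\qquad\beta=\lceil T^{1/5}\rceil,\qquad S=4^dT.
\]
Draw independent uniform odd $\sigma_1,\dots,\sigma_d\in[Q]$ and write $\pi_j=\pi_{\sigma_j,\beta}$. Obtain $\widehat A$ and $\widehat B$ by moving the entry at each index $x$ to the point $(x,\lfloor\pi_1(x)\rfloor,\dots,\lfloor\pi_d(x)\rfloor)\in\Z^{1+d}$. Let $\widehat C=\widehat A\star\widehat B$, with points $\mathbf u=(u_0,\dots,u_d)$. We call the lift \emph{separated} if no two points of $\supp\widehat C$ agree in all of $u_1,\dots,u_d$.

\begin{lemma}[Lifting]
\label{lem:lift}
We have $C_z=\sum_{\mathbf u:\,u_0=z}\widehat C_{\mathbf u}$ and $|\supp\widehat C|\le4^dt$. If $T\ge t$, the lift is separated with probability $1-O(1/T)$.
\end{lemma}

\begin{proof}
The identity holds because the zeroth coordinate is the original index. Suppose that $x+y=z$ contributes to $\mathbf u$, so that $z\in\supp C$ by nonnegativity. The number $\pi_j(x)+\pi_j(y)$ equals $\pi_j(z)$ or $\pi_j(z)+\beta$, and it lies in $[u_j,u_j+2)$. This leaves four choices for each $u_j$ given $z$. It also shows that if points above $z\ne z'$ agree in $u_1,\dots,u_d$, then $\dist(\pi_j(z),\pi_j(z'))<2$ for every $j$. By \cref{lem:circle} and a union bound, this happens with probability at most $t^2(8/\beta)^d=O(1/T)$.
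\end{proof}

For a prime $p>2\beta$, a \emph{random hash modulo $p$} is a map $h(\mathbf u)=\sum_{j=1}^d\alpha_ju_j\bmod p$ with independent uniform $\alpha_j\in\F_p$. It is additive. If the lift is separated, two distinct points of $\supp\widehat C$ collide with probability exactly $1/p$, because some coordinate difference is nonzero and smaller than $p$ in absolute value. All primes used below lie between $S^{1/4}>2\beta$ and $2^9S$. They exist by Bertrand's postulate, and one sieve finds them in $O(S\log\log S)$ time.

A \emph{piece} of a vector is its restriction to a set of points. If $P$ and $P'$ are pieces of $\widehat A$ and $\widehat B$, then $\supp(P\star P')\subseteq\supp\widehat C$.

\begin{lemma}[Recovery pass~\cite{BFN22,Vau26}]
\label{lem:pass}
Let $P,P'$ be pieces of $\widehat A,\widehat B$, let $\mathcal R$ be a list of terms of $P\star P'$, and let $W$ be the set of support points missing from $\mathcal R$. Given a hash $h$ modulo $p$, one can find exactly those points of $W$ that collide with no other point of $W$, with their coefficients, in time $O(D(p)+|\supp P|+|\supp P'|+|\mathcal R|)$. The list is complete if and only if its coefficients sum to $\norm P\norm{P'}$.
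\end{lemma}

\begin{proof}
For each bucket of $h$, let $X$, $Y_j$ and $Z$ be the sums of $1$, $u_j$ and $\sum_{j=0}^du_j^2$ over its points in $W$, weighted by their coefficients. Since $h$ is additive, expanding $u_j=x_j+y_j$ expresses these sums through $O(1)$ cyclic convolutions of length $p$, minus the contributions of $\mathcal R$. If $X>0$, then $XZ-\sum_{j=0}^dY_j^2$ is $X^2$ times the sum of the coordinate variances in the bucket. It vanishes exactly when the bucket holds one point, which is then $(Y_j/X)_j$ with coefficient $X$. The last claim holds because all coefficients are positive.
\end{proof}

\begin{lemma}[Plain trial]
\label{lem:plain}
Let $S^{1/2}\le S'\le S$, and let $P,P'$ be pieces with at most $S'$ terms each. In $O(D(S')+S'\log\log S)$ time one can either compute $P\star P'$ or report failure. If the lift is separated and $|\supp(P\star P')|\le S'$, failure has probability at most $1/16$.
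\end{lemma}

\begin{proof}
Use the schedule \eqref{eq:schedule} for $S'$. In round $i$, run a recovery pass with a random hash modulo a prime in $[m_i,2m_i]$. At the end, test whether the list is complete. A pass returns at most one term per bucket, so the list always has $O(S')$ terms, and the time bound follows. If $r$ points remain before round $i$, at most $r^2/m_i$ remain after it in expectation. Apply \cref{lem:schedule}.
\end{proof}

\section{Sampling the Output}
\label{sec:sample}

A plain trial fails with constant probability because it cannot recognize a poor hash function before paying for a convolution. We now compute samples of $\supp\widehat C$ on which hash functions can be compared in sublinear time.

Fix a prime $p\in[S^{1/4},2S^{1/4}]$. A \emph{sample} is a set $\mathcal Z=\{\mathbf u\in\supp\widehat C:g(\mathbf u)=e\}$, where $g$ is a random hash modulo $p$ and $e\in\F_p$ is independent and uniform. If the lift is separated, the events $\mathbf u\in\mathcal Z$ have probability $1/p$ and are pairwise independent.

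\begin{lemma}[Computing a sample]
\label{lem:sample}
In $O(D(S)+S\log\log S)$ time one can either list $\mathcal Z$, with $|\mathcal Z|=O(S^{3/4})$, or report failure. If $T\ge t$ and the lift is separated, failure has probability $O(S^{-3/4})$.
\end{lemma}

\begin{proof}
Put $S'=\lceil2S/p\rceil$. Let $\widehat A_i$ and $\widehat B_i$ be the pieces on which $g$ takes the value $i$. By nonnegativity,
\[
 \mathcal Z=\bigcup_{i\in\F_p}\supp(\widehat A_i\star\widehat B_{e-i}).
\]
Consider the pairs in which both pieces are nonzero, and fail if one of these pieces has more than $S'$ terms. For each pair in turn, repeat \cref{lem:plain} until it succeeds, but fail if more than $2p$ calls are needed altogether. Finally, remove duplicates by sorting, and fail if more than $S'$ points remain. The time bound follows from $pD(S')=O(D(S))$.

Under the stated hypotheses, $|\mathcal Z|$ has mean and variance at most $S/p$. Hence $|\mathcal Z|\le S'$ except with probability $p/S$. In that case each product above has at most $S'$ terms, and so do its factors when both are nonzero. Every call then succeeds with probability at least $15/16$, whatever happened before it. By a Chernoff bound, $2p$ calls yield fewer than $p$ successes with probability $2^{-\Omega(p)}$.
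\end{proof}

For $W\subseteq\supp\widehat C$ and a hash $h$, let $\col(W,h)$ count the ordered pairs of distinct points of $W$ that collide under $h$. Given independent samples $\mathcal Z_1,\mathcal Z_2$, let $\est(W,h)$ be $p^2$ times the number of these pairs that lie in $\mathcal Z_1\times\mathcal Z_2$. Put $\tau=S^{3/4}$.

\begin{lemma}[Estimating collisions]
\label{lem:estimate}
Suppose the lift is separated, and fix $W$ and $h$. With probability $1-O(S^{-1/8})$,
\begin{equation}
\label{eq:accurate}
 |\est(W,h)-\col(W,h)|\le\tfrac12\max\{\col(W,h),\tau\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $E=\col(W,h)$. The estimator has mean $E$. Consider the indicators that two colliding pairs lie in $\mathcal Z_1\times\mathcal Z_2$. Their covariance is zero if the pairs differ in both components, at most $p^{-3}$ if they agree in one, and at most $p^{-2}$ if they are equal. A bucket with $k$ points has $k(k-1)\le E$, so a point collides with at most $\sqrt E$ others. The variance of the estimator is therefore at most $p^2E+2pE^{3/2}$. Chebyshev's inequality bounds the failure probability by $4p^2/\tau+8p/\sqrt\tau=O(S^{-1/8})$.
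\end{proof}

In the following algorithm, $I$ and $m_i$ are given by \eqref{eq:schedule}, and $W$ is the current set of unrecovered points of $\supp\widehat C$.

\begin{algorithm}[H]
\caption{$\textsc{GuidedTrial}(A,B,T)$}
\label{alg:guided}
\begin{algorithmic}[1]
\Require $A,B\in\Z_{\ge0}^n$ and a guess $T\ge\max\{a,b,T_0\}$
\Ensure $A\star B$ or $\mathsf{fail}$
\State Draw the lift $\widehat A,\widehat B$, and start with an empty list $\mathcal R$
\State Compute independent samples $\mathcal Z_1,\mathcal Z_2$ by \cref{lem:sample}; \Return $\mathsf{fail}$ if either call fails
\For{$i=0,\dots,I-1$}
 \State Draw $k=\lceil\log S\rceil$ independent candidate hashes modulo a prime in $[m_i,2m_i]$
 \State Extend $\mathcal R$ by a recovery pass with a candidate $h$ that minimizes $\est(W,h)$
\EndFor
\State Extend $\mathcal R$ by eight passes with fresh random hashes modulo a prime in $[S,2S]$
\If{the coefficients in $\mathcal R$ do not sum to $\norm A\norm B$}
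 \State \Return $\mathsf{fail}$
\EndIf
\State \Return the vector obtained by adding up the terms of $\mathcal R$ with equal $u_0$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Guided trial]
\label{lem:guided}
\Cref{alg:guided} takes $O(D(T)+T\log\log T)$ time, and any vector it returns is $A\star B$. If $T\ge t$, it fails with probability at most $T^{-1/10}$.
\end{lemma}

\begin{proof}
Correctness follows from \cref{lem:lift,lem:pass}. For the running time, we maintain $W\cap\mathcal Z_1$ and $W\cap\mathcal Z_2$; a point leaves $W$ precisely when its bucket is found to be a singleton. Using reusable arrays of counters, each estimate then costs $O(S^{3/4})$, and all estimates together cost $O(S)$. The list $\mathcal R$ has $O(S)$ terms, so the passes and the final sort cost $O(D(S)+S\log\log S)$.

Let $T\ge t$, and condition on a separated lift. Imagine that all candidates are drawn at the start. Each possible sequence of selections in rounds $0,\dots,i-1$ determines a set $W$, which is independent of the samples and of the candidates for round $i$. Over all rounds there are at most $k^{I+1}=S^{o(1)}$ pairs consisting of such a set and a candidate for its round. By \cref{lem:estimate}, all these pairs satisfy \eqref{eq:accurate}, except with probability $S^{-1/8+o(1)}$. For each such $W$, Markov's inequality shows that a candidate has $\col(W,h)\le2|W|^2/m_i$ with probability at least $1/2$. So every such $W$ has a candidate with this property, except with probability $k^{I+1}2^{-k}=S^{-1+o(1)}$.

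Assume that both events hold. The estimate of the selected candidate $h^*$ is at most $\frac32\max\{2|W|^2/m_i,\tau\}$. If $\col(W,h^*)\ge\tau$, this estimate is also at least $\frac12\col(W,h^*)$. In either case,
\[
 \col(W,h^*)\le\max\{6|W|^2/m_i,\,3\tau\}.
\]
At most $\col(W,h^*)$ points survive the pass, and $W$ never grows. Since $6r_i^2/m_i\le r_{i+1}$, induction gives $|W|\le\max\{r_i,3\tau\}$ after $i$ rounds. Thus at most $3\tau$ points reach the last eight passes, and one of them survives with probability at most $3\tau(3\tau/S)^8=O(1/S)$. Adding the failure probabilities from \cref{lem:lift,lem:sample} gives $T^{-1/8+o(1)}$, which is at most $T^{-1/10}$ for $T\ge T_0$.
\end{proof}

\section{Windowed Moments}
\label{sec:moments}

From now on the entries of $A$ and $B$ may have either sign. This section computes accurate local moments of the output with one dense convolution. Put $H=\norm A\norm B$, and let $N=\Theta(w)$ be the least power of two with $2^N\ge\max\{4nH,2^{64}\}$. We set
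\[
 \Gamma=2^N,\qquad K=2^{20},\qquad L=2^{46},\qquad\varepsilon=\Gamma^{-20}=K^{-N},
\]
without attempting to optimize the constants.

The notation $O^*(\cdot)$ hides factors $\log^{O(1)}w$. We compute with fixed-point numbers of $O^*(w)$ bits. An arithmetic operation on them takes $O^*(1)$ time, and the FFT multiplies polynomials of degree $\ell=O(N)$ with such coefficients exactly in $O^*(\ell+1)$ time. We need three further standard routines; see~\cite{Kir98} for sharper versions of the first two.

\begin{lemma}[Polynomial arithmetic]
\label{lem:arith}
Fix a constant $c$. On inputs of magnitude at most $\Gamma^c$, each of the following can be done with absolute error at most $\Gamma^{-c}$ in $O^*(N)$ time.
\begin{enumerate}[label=(\roman*),nosep]
\item Compute $\sum_{i=1}^Nc_ix_i^j$ for all $j<3N$, where $x_i\in[0,1]$.
\item Evaluate a polynomial of degree at most $N$ at $N$ points of $[0,1]$.
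\item Given a monic polynomial $P$ of degree $2N$ whose roots have modulus at most $2$, find $\rho_1,\dots,\rho_{2N}\in\mathbb C$ with $\prod_i(y-\rho_i)$ close to $P$ in the norm $\norm\cdot$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), add the fractions $c_i/(1-x_iy)$ along a balanced tree, and invert the resulting denominator modulo $y^{3N}$ by Newton iteration. For (ii), use the remainder tree, dividing by Newton inversion of the reversed moduli. Both computations are circuits of depth $O(\log^2N)$ built from sums, products, truncations and reversals of polynomials, whose lengths total $O^*(N)$. Any product of at most $N$ factors $1-x_iy$ has norm at most $2^N$, and its reciprocal modulo $y^{3N}$ has norm at most $2^{4N}$. Every remainder in the tree is a remainder of the input polynomial itself. Hence all exact intermediate values have norm $2^{O(N)}$. Each layer amplifies errors by at most $2^{O(N)}$, so $O(N\log^2N)$ bits of precision suffice.

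Part (iii) uses Pan's theorem~\cite{Pan02}, as stated in~\cite[Section~2.2]{MSW15}. For a monic $P$ of degree $k$ with roots in the unit disk and an integer $q\ge k\log k$, it finds $\rho_i$ with $\norm{P-\prod_i(y-\rho_i)}\le2^{-q}\norm P$, using $k\log^{O(1)}(kq)$ operations at precision $O(q)$ bits. Apply it to $2^{-2N}P(2y)$ with $q=\Theta(N\log N)$.
\end{proof}

Our algorithm maintains an integer vector $\widetilde C$ on $[2n]$ with entries in $[-H,H]$. The \emph{residual} $R=C-\widetilde C$ then satisfies $\norm R\le\Gamma$. Fix an odd $\sigma\in[Q]$ and an integer $M$ with $4L\le M\le\Gamma^{O(1)}$, and write $\pi=\pi_{\sigma,M}$. The \emph{window} at $k\in\Z_M$ consists of those $z\in[2n]$ for which
\[
 \pi(z)\equiv k+L\xi_z\pmod M\qquad\text{for some }\xi_z\in[-1,1).
\]
Define
\[
 \Psi(\xi)=(1-\xi^2)^N,\qquad\lambda(\xi)=K(2+\xi),\qquad\Phi_j(\xi)=\Psi(\xi)\lambda(\xi)^j.
\]
For $0\le j<N$, the $j$th \emph{windowed moment} at $k$ is $\mu_{k,j}=\sum_zR_z\Phi_j(\xi_z)$, where the sum is over the window at $k$.

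\begin{lemma}[Computing the windowed moments]
\label{lem:moments}
In time $O(D(MN))+O^*(MN+a+b+|\supp\widetilde C|)$ one can compute numbers $\widetilde\mu_{k,j}$ such that $\sum_{j<N}|\widetilde\mu_{k,j}-\mu_{k,j}|\le\varepsilon$ for every $k\in\Z_M$.
\end{lemma}

\begin{proof}
Split $\pi(x)=h(x)+\phi(x)$ into its integer and fractional parts, and put $J=3N$. We first approximate, for $k\in\Z_M$ and $j<J$, the block moments
\[
 \nu_{k,j}=\sum_{h(x)+h(y)\equiv k}A_xB_y\bigl(\phi(x)+\phi(y)\bigr)^j-\sum_{h(z)=k}\widetilde C_z\phi(z)^j.
\]
Let $A'_{k,j}=\frac{J^j}{j!}\sum_{h(x)=k}A_x\phi(x)^j$, and define $B'$ in the same way. We compute these arrays and the second sum in $\nu_{k,j}$ by \cref{lem:arith}(i), processing the terms of each block in groups of $N$. Convolve $A'$ and $B'$, cyclically in $k$ and ordinarily in $j$. By the binomial theorem, entry $(k,j)$ of the result is $J^j/j!$ times the first sum in $\nu_{k,j}$. We have $1\le J^j/j!\le e^J$, and both arrays have norm $\Gamma^{O(1)}$. Rounding them to $O(N)$ bits before convolving therefore gives every $\nu_{k,j}$ with error $\Gamma^{-c}$, for any constant $c$ we choose. The convolution takes $O(D(MN))$ time.

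Next consider
\[
 \mu'_{k,j}=\sum_{i=-L}^{L-1}\left(\sum_{h(x)+h(y)\equiv k+i}A_xB_y\,\Phi_j\Bigl(\frac{i+\phi(x)+\phi(y)}L\Bigr)-\sum_{h(z)\equiv k+i}\widetilde C_z\,\Phi_j\Bigl(\frac{i+\phi(z)}L\Bigr)\right).
\]
Since $\deg\Phi_j<J$, this is a linear combination of block moments with coefficients of size $2^{O(N)}$. For fixed $k$ and $i$, two polynomial products give the inner expression for all $j$. The first, after scaling by factorials, turns moments of the offset into moments of $\lambda$, which is an affine function of the offset. The second correlates the result with the coefficients of $\Psi$, written as a polynomial in $\lambda$. For large enough $c$, we thus obtain $\widetilde\mu_{k,j}$ with $\sum_j|\widetilde\mu_{k,j}-\mu'_{k,j}|\le\varepsilon/2$, in $O^*(N)$ time per window.

It remains to compare $\mu'_{k,j}$ with $\mu_{k,j}$. The terms of $\widetilde C$ contribute equally to both. Expand $C_z=\sum_{x+y=z}A_xB_y$ in $\mu_{k,j}$, and note that $\pi(x+y)\equiv h(x)+h(y)+\phi(x)+\phi(y)$. A product $A_xB_y$ contributes equally to both unless $\phi(x)+\phi(y)\ge1$ and $h(x)+h(y)$ is congruent to $k+L-1$ or $k-L-1$. In these cases it contributes to just one of them, with an argument $\xi$ within $1/L$ of $1$ or $-1$. There $|\Psi(\xi)|\le(3/L)^N$ and $0<\lambda(\xi)\le4K$. Hence
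\[
 \sum_{j<N}|\mu'_{k,j}-\mu_{k,j}|\le H(12K/L)^N\le\Gamma\cdot\Gamma^{-22}\le\varepsilon/2.\qedhere
\]
\end{proof}

\section{Recovering Terms in a Window}
\label{sec:decode}

The moments of one window are the first $N$ Taylor coefficients of
\[
 f(y)=\sum_z\frac{R_z\Psi(\xi_z)}{1-\lambda(\xi_z)y}.
\]
The poles of $f$ encode the indices, and its residues encode the coefficients. The weights $R_z\Psi(\xi_z)$ decay gradually toward the ends of the window, so noisy moments do not determine the number of poles. We therefore make no rank decision. Instead we compute two rational approximations to $f$ and show that one of them is accurate wherever we need it.

For a row vector of polynomials, let $\norm\cdot$ be the sum of the norms of its entries. For a matrix, let it be the largest norm of a row. This norm is submultiplicative. The recursion below is that of~\cite{BL94,GJV03}, with pivots chosen by magnitude as in numerical solvers such as~\cite{VHK01}. We do not require the usual minimality of degrees.

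\begin{lemma}[Approximate basis]
\label{lem:basis}
Let $F$ be a row vector of two real polynomials of degree less than $N$, with $\norm F\le\Gamma^{O(1)}$. In $O^*(N)$ time one can compute a $2\times2$ polynomial matrix $\Theta$ of degree at most $N$ such that
\[
 \norm\Theta\le\Gamma,\qquad\norm{F\Theta\bmod y^N}\le\varepsilon,\qquad\norm{\det\Theta-y^N}\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a negative power of two. By rounding we mean rounding toward zero to a multiple of $\zeta$. For each power of two $\ell\le N$ and each $F$ of degree less than $\ell$, we construct $\Theta$ of degree at most $\ell$ with
\[
 \norm\Theta\le2^\ell,\qquad\norm{F\Theta\bmod y^\ell}\le\varepsilon_\ell\norm F,\qquad\norm{\det\Theta-y^\ell}\le\varepsilon_\ell,\qquad\text{where }\varepsilon_\ell=2^{6\ell-6}\zeta.
\]
The lemma then follows with $\zeta=\Gamma^{-O(1)}$.

For $\ell=1$, the entries $F_1,F_2$ are constants. If $|F_1|\ge|F_2|$, let $\theta$ be $F_2/F_1$ rounded, with $\theta=0$ if $F=0$. Otherwise let $\theta$ be $F_1/F_2$ rounded. In the respective cases take
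\[
 \Theta=\begin{pmatrix}y&-\theta\\0&1\end{pmatrix}\qquad\text{or}\qquad\Theta=\begin{pmatrix}1&0\\-\theta&y\end{pmatrix}.
\]
Since $|\theta|\le1$, all three bounds hold.

For $\ell\ge2$, recursively compute $\Theta'$ for $F\bmod y^{\ell/2}$. Write $F\Theta'\bmod y^\ell=e+y^{\ell/2}F'$ exactly, with $e$ and $F'$ of degree less than $\ell/2$. Recursively compute $\Theta''$ for $F'$, and let $\Theta$ be $\Theta'\Theta''$ rounded. Then $\norm\Theta\le2^\ell$. We have $\norm e\le\varepsilon_{\ell/2}\norm F$ and $\norm{F'}\le2^{\ell/2}\norm F$, so
\[
 \norm{F\Theta'\Theta''\bmod y^\ell}\le2\cdot2^{\ell/2}\varepsilon_{\ell/2}\norm F\le(2^\ell+1)\varepsilon_{\ell/2}\norm F.
\]
Since $\norm{\det\Theta''}\le2^\ell$, we also have $\norm{\det(\Theta'\Theta'')-y^\ell}\le(2^\ell+1)\varepsilon_{\ell/2}$. Rounding changes each row by at most $2(\ell+1)\zeta$ in norm, and therefore changes the determinant by at most $2^{\ell+2}(\ell+1)\zeta$. The induction closes because
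\[
 (2^\ell+1)2^{3\ell-6}+2^{\ell+2}(\ell+1)\le2^{6\ell-6}\qquad(\ell\ge2).
\]
The coefficients of $F'$ gain $O(N)$ bits at each of the $\log N$ levels, so all numbers have $O^*(w)$ bits. A call of order $\ell$ performs $O(1)$ polynomial products of degree $O(\ell)$, for a total of $O^*(N)$ time.
\end{proof}

The next lemma singles out one node $\lambda_0$. Its weight $c_0$ may be zero, and the other nodes may be arbitrarily close to one another.

\begin{lemma}[Local decoding]
\label{lem:decode}
Let $\lambda_0,\dots,\lambda_s\in[K,3K]$ be distinct, let $\sum_{i=0}^s|c_i|\le\Gamma$, and put $\omega_i=|1-\lambda_i/\lambda_0|$. Suppose that
\begin{equation}
\label{eq:separation}
 \prod_{i=1}^s\frac{8K}{\omega_i}\le\Gamma.
\end{equation}
Let $f=\sum_{i=0}^sc_i/(1-\lambda_iy)$, let $\widetilde f$ have degree less than $N$ and satisfy $\lVert\widetilde f-(f\bmod y^N)\rVert\le\varepsilon$, and let $\Theta=\left(\begin{smallmatrix}V_1&V_2\\U_1&U_2\end{smallmatrix}\right)$ be given by \cref{lem:basis} for $F=(\widetilde f,-1)$. Put $\eta=\Gamma^{-5}$, $y_0=1/\lambda_0$ and $y_1=(1-\eta)y_0$.
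\begin{enumerate}[label=(\roman*)]
\item We have $\max_j|V_j(y_1)|\ge\Gamma^{-10}$. Whenever $|V_j(y_1)|\ge\Gamma^{-11}$,
\[
 \left|\eta\,\frac{U_j(y_1)}{V_j(y_1)}-c_0\right|\le2\Gamma^{-3}.
\]
\item Suppose $|c_0|\ge1/\Gamma$. If $\lVert y^{2N}+V_j-\prod_{i=1}^{2N}(y-\rho_{j,i})\rVert\le\varepsilon$ for $j=1,2$, then $|\rho_{j,i}-y_0|\le\eta y_0$ for some $j$ and $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega_i\le2$, each factor in \eqref{eq:separation} is at least $4K$. Thus
\[
 (4K)^s\le\Gamma,\qquad\omega_i\ge8K/\Gamma\quad(i\ge1),\qquad\prod_{i=1}^s(\omega_i/2)\ge1/\Gamma.
\]
Write $f=U/V$ with $V=\prod_{i=0}^s(1-\lambda_iy)$. Then $\norm V\le(4K)^{s+1}\le\Gamma^2$ and $\norm U\le\Gamma(4K)^s\le\Gamma^2$. For $j=1,2$, consider the polynomial
\[
 E_j=UV_j-VU_j=V\cdot(fV_j-U_j),
\]
which has norm at most $2\Gamma^3$. Split it as $E_j=e_j+y^NG_j$ with $\deg e_j<N$. Because $\norm{(fV_j-U_j)\bmod y^N}\le\varepsilon+\varepsilon\Gamma$, we have $\norm{e_j}\le2\varepsilon\Gamma^3$, while $\norm{G_j}\le2\Gamma^3$. Recalling that $K^{-N}=\varepsilon$, we obtain
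\begin{equation}
\label{eq:small}
 |E_j(y)|\le4\varepsilon\Gamma^3=4\Gamma^{-17}\qquad\text{for }|y|\le1/K.
\end{equation}

The determinant prevents $V_1$ and $V_2$ from both being small. Indeed, $V_2E_1-V_1E_2=V\det\Theta$, and hence
\[
 y^N(V_2G_1-V_1G_2-V)=V\cdot(\det\Theta-y^N)-V_2e_1+V_1e_2.
\]
The right side has norm at most $5\varepsilon\Gamma^4$. Multiplication by $y^N$ preserves norms, so $\norm{V_2G_1-V_1G_2-V}\le5\Gamma^{-16}$. For $i\ge1$ we have $|1-\lambda_iy_1|\ge\omega_i-3\eta\ge\omega_i/2$, while $1-\lambda_0y_1=\eta$. Therefore $|V(y_1)|\ge\Gamma^{-6}$, and evaluating at $y_1$ gives
\[
 4\Gamma^3\max_j|V_j(y_1)|\ge\Gamma^{-6}-5\Gamma^{-16}.
\]
This proves the first claim of (i). If $|V_j(y_1)|\ge\Gamma^{-11}$, then \eqref{eq:small} gives
\[
 \left|f(y_1)-\frac{U_j(y_1)}{V_j(y_1)}\right|=\frac{|E_j(y_1)|}{|V(y_1)V_j(y_1)|}\le4.
\]
Also $|\eta f(y_1)-c_0|\le\eta\sum_{i\ge1}2|c_i|/\omega_i\le\Gamma^{-3}$. Together these prove (i).

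For (ii), observe that $V(y_0)=0$ and $|U(y_0)|=|c_0|\prod_{i\ge1}\omega_i\ge\Gamma^{-2}$. Now \eqref{eq:small} yields $|V_j(y_0)|\le4\Gamma^{-15}$ for both $j$. Choose $j$ with $|V_j(y_1)|\ge\Gamma^{-10}$, and let $P=\prod_i(y-\rho_{j,i})$. On $|y|\le1/K$, the polynomials $P$ and $V_j$ differ by at most $2\varepsilon$. Hence
\[
 |P(y_1)|\ge\tfrac12\Gamma^{-10}\ge\Gamma^2\cdot5\Gamma^{-15}\ge2^{2N}|P(y_0)|.
\]
Some root $\rho$ of $P$ must therefore satisfy $|y_1-\rho|\ge2|y_0-\rho|$. The triangle inequality gives $|y_0-\rho|\le|y_1-y_0|=\eta y_0$.
\end{proof}

\section{A Signed Recovery Trial}
\label{sec:signed}

We now apply the decoder to every window. One random multiplier proposes indices, and two others independently estimate their coefficients. Requiring the two estimates to agree keeps the number of false terms small.

Call $\sigma$ \emph{good} for $z\in[2n]$ if
\[
 \prod_{z'}\frac{24KL}{\dist(\pi(z),\pi(z'))}\le\Gamma,
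\]
where the product is over $z'\in\supp R\setminus\{z\}$ with $\dist(\pi(z),\pi(z'))\le2L$.

\begin{lemma}
\label{lem:good}
There is an absolute constant $c_1$ such that, for every fixed $z\in[2n]$, a uniform odd $\sigma$ is good for $z$ with probability at least $1-c_1|\supp R|/(MN)$.
\end{lemma}

\begin{proof}
By \cref{lem:circle}, the expected contribution of one $z'$ to the logarithm of the product is at most
\[
 \frac4M\int_0^\infty\min\{2L,\,24KL\cdot2^{-x}\}\,dx=\frac{c_1}M.
\]
All contributions are nonnegative, and $\log\Gamma=N$. Apply Markov's inequality.
\end{proof}

\begin{lemma}[Locating and estimating]
\label{lem:probe}
Given $\sigma$, each of the following tasks can be done within the time bound of \cref{lem:moments}.
\begin{enumerate}[label=(\roman*),nosep]
\item List at most $4MN$ indices in $[2n]$, including every $z\in\supp R$ for which $\sigma$ is good.
\item Given at most $4MN$ indices, compute for each an integer estimate, which equals $R_z$ whenever $\sigma$ is good for $z$.
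\end{enumerate}
\end{lemma}

\begin{proof}
For every $k\in\Z_M$, compute $\widetilde f=\sum_{j<N}\widetilde\mu_{k,j}y^j$ by \cref{lem:moments}. Its norm is $\Gamma^{O(1)}$, so \cref{lem:basis} gives a matrix $\Theta$ for this window in $O^*(N)$ time.

Suppose that $\sigma$ is good for $z$, and consider the window at $k=\lfloor\pi(z)\rfloor$. Let $z_0=z$, and let $z_1,\dots,z_s$ be the other points of $\supp R$ in this window. Put $\lambda_i=\lambda(\xi_{z_i})$ and $c_i=R_{z_i}\Psi(\xi_{z_i})$. Since $0\le\xi_z<1/L$ and $M\ge4L$, we have $\dist(\pi(z),\pi(z_i))=L|\xi_{z_i}-\xi_z|\le2L$. Consequently
\[
 \omega_i=\frac{|\xi_{z_i}-\xi_z|}{2+\xi_z}\ge\frac{\dist(\pi(z),\pi(z_i))}{3L}.
\]
Every factor in the definition of goodness is at least $1$, so \eqref{eq:separation} holds and \cref{lem:decode} applies. Note also that $\Psi(\xi_z)\ge1/\Gamma$.

For (i), factor $y^{2N}+V_1$ and $y^{2N}+V_2$ in every window by \cref{lem:arith}(iii), with error at most $\varepsilon$. Their roots have modulus at most $2$, because $\norm{V_j}\le2^N$ and $\deg V_j\le N$. For each computed root $\rho$ with $\operatorname{Re}\rho\ge1/(4K)$, round
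\begin{equation}
\label{eq:round}
 \frac QM\left(k+L\left(\frac1{K\operatorname{Re}\rho}-2\right)\right)
\end{equation}
to the nearest integer, multiply by $\sigma^{-1}$ modulo $Q$, and keep the result if it lies in $[2n]$. Newton iteration computes $\sigma^{-1}$ in $O(\log w)$ time. With $y_0$ in place of $\operatorname{Re}\rho$, the value of \eqref{eq:round} is an integer congruent to $\sigma z$ modulo $Q$. If $R_z\ne0$, then $|c_0|\ge1/\Gamma$, and \cref{lem:decode}(ii) supplies a root with $|1/\operatorname{Re}\rho-\lambda_0|\le6K\eta$. For this root the error in \eqref{eq:round} is at most $6L\eta Q/M<1/2$, so $z$ is listed.

For (ii), group the queries $z$ by $\lfloor\pi(z)\rfloor$. Evaluate the four entries of the corresponding matrix at their points $y_1$ by \cref{lem:arith}(ii), using $O(M)$ batches in total. For each query choose $j$ with the larger computed value of $|V_j(y_1)|$. Return zero if this value is below $\Gamma^{-11}$. Otherwise return the integer nearest to
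\[
 \frac{\eta\,U_j(y_1)}{V_j(y_1)\Psi(\xi_z)},
\]
computing $\Psi(\xi_z)$ by repeated squaring. If $\sigma$ is good for $z$, then \cref{lem:decode}(i) shows that this quotient is within $2\Gamma^{-2}$ of $R_z$. Its denominator has absolute value at least $\Gamma^{-12}$, so working to accuracy $\Gamma^{-O(1)}$ preserves the rounded value.
\end{proof}

Let $c_2=3c_1+4c_1^2$. In the following algorithm, $I$ and $m_i$ are given by \eqref{eq:schedule} with $S=T$.

\begin{algorithm}[H]
\caption{$\textsc{SignedTrial}(A,B,T)$}
\label{alg:signed}
\begin{algorithmic}[1]
\Require $A,B\in\Z^n$ and a guess $T$ with $\max\{a,b,4\}\le T\le\Gamma^{O(1)}$
\Ensure A candidate $\widetilde C$ for $A\star B$
\State $\widetilde C\gets0$
\For{$i=0,\dots,I-1$}
 \State $M\gets\max\{4L,\lceil c_2m_i/N\rceil\}$
 \State Draw independent uniform odd $\sigma_1,\sigma_2,\sigma_3\in[Q]$
 \State Compute a set $\mathcal Y$ of indices by \cref{lem:probe}(i) with $\sigma_1$
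 \State Compute estimates $(e_z)_{z\in\mathcal Y}$ and $(e'_z)_{z\in\mathcal Y}$ by \cref{lem:probe}(ii) with $\sigma_2$ and $\sigma_3$
 \ForAll{$z\in\mathcal Y$ with $e_z=e'_z$ and $|\widetilde C_z+e_z|\le H$}
  \State $\widetilde C_z\gets\widetilde C_z+e_z$
 \EndFor
\EndFor
\State \Return $\widetilde C$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Signed trial]
\label{lem:signed}
\Cref{alg:signed} takes $O(D(T))+O^*(T+w)$ time. If $T\ge t$, it returns $A\star B$ with probability at least $15/16$.
\end{lemma}

\begin{proof}
There are $I=O(\log w)$ rounds, and round $i$ has $MN=O(m_i+N)$. Hence $\widetilde C$ always has $O^*(T+w)$ terms. Removing duplicates and merging updates by sorting costs $O^*(1)$ per record. The time bound follows from \cref{lem:probe} and $D(N)=O^*(N)$.

Suppose that round $i$ starts with $r=|\supp R|$, and put $q=c_1r/(MN)$. An index in $\supp R$ is corrected if all three multipliers are good for it, since $|C_z|\le H$. An index outside $\supp R$ becomes wrong only if it lies in $\mathcal Y$ and neither $\sigma_2$ nor $\sigma_3$ is good for it. These two multipliers are independent of each other and of $\mathcal Y$. By \cref{lem:good}, the expected support size of the new residual is at most
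\[
 3rq+4MNq^2=\frac{c_2r^2}{MN}\le\frac{r^2}{m_i}.
\]
If $T\ge t$, the initial residual has at most $T$ terms, and \cref{lem:schedule} applies.
\end{proof}

With cancellation, the sum of the coefficients no longer certifies the answer. We use the cyclic evaluation test of Giorgi, Grenet, and Perret du Cray~\cite{GGP23}, and include a proof to account for its cost in our model.

\begin{lemma}[Verification]
\label{lem:verify}
For any constant $c'$, one can decide in $O^*(T+w)$ time whether the output of \cref{alg:signed} equals $A\star B$, with error probability at most $T^{-c'}$.
\end{lemma}

\begin{proof}
Let $\Lambda=(TN)^{c_3}$ for a sufficiently large integer constant $c_3$. Draw uniform primes $p\in[\Lambda,2\Lambda]$ and $q\in[\Lambda^2,2\Lambda^2]$. To find each, test $O(\log^2\Lambda)$ random integers for primality~\cite{AKS04}, and reject if none is prime. This takes $\log^{O(1)}\Lambda=O(T+w)$ time and fails with probability at most $1/\Lambda$. Draw a uniform $\alpha\in\F_q^\times$, and accept if $\sum_zR_z\alpha^{z\bmod p}=0$ in $\F_q$.

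Suppose $R\ne0$, and fix one of its terms. The number of terms is at most $ab+|\supp\widetilde C|\le(TN)^{O(1)}$, with an exponent independent of $c_3$. Each index difference and each coefficient has at most $N$ prime divisors. Except with probability $(TN)^{O(1)}\log\Lambda/\Lambda$, the fixed term is therefore alone in its class modulo $p$, and its coefficient is nonzero modulo $q$. In that case we are evaluating a nonzero polynomial of degree less than $2\Lambda$, which vanishes at $\alpha$ with probability $O(1/\Lambda)$. For large $c_3$ the total error is at most $T^{-c'}$.

To evaluate the sum, reduce all indices modulo $p$ and sort them. The contribution of $C$ is
\[
 \sum_xA_x\alpha^x\left(\sum_{y<p-x}B_y\alpha^y+\alpha^{-p}\sum_{y\ge p-x}B_y\alpha^y\right),
\]
which prefix sums and one merge compute in linear time. The contribution of $\widetilde C$ is computed directly. Each power $\alpha^x$ with $x<p$ is a product of $O(1)$ entries from $O(1)$ precomputed tables of size $\lceil\sqrt{TN}\rceil=O(T+w)$.
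\end{proof}

\section{Guessing the Sparsity}
\label{sec:guess}

It remains to search for $t$. Let $T_1=\max\{a,b,T_0\}$, where we take $T_0\ge10^{10}$. Then $t\le T_1^2$ and $T_1=O(t)$. We use the guesses $T_{j+1}=\min\{2T_j,T_1^2\}$, so the largest guess is repeated for as long as necessary. The first guess $T^*$ with $T^*\ge t$ satisfies $T^*=O(t)$.

\nonnegthm*

\begin{proof}
Run \cref{alg:guided} $q$ times at each guess, stopping at the first success. By \cref{lem:guided} the output is always correct. A trial costs $O(G(T))$, where $G(T)=D(T)+T\log\log T$. Since $G(T)/T$ is nondecreasing, the guesses up to and including $T^*$ cost $O(qG(t))$ in total. From $T^*$ onward, a trial fails with probability at most $T_1^{-1/10}\le1/10$, and each new guess multiplies $G$ by at most four. For $q=1$ the remaining expected cost is thus $O(G(t))\sum_{j\ge1}(4/10)^j=O(G(t))$.

For the tail bound take $q=\lceil10\log(1/\delta)/\log T_1\rceil$. All trials at $T^*$ then fail with probability at most $T_1^{-q/10}\le\delta$. Since $t\le T_1^2$, we have $q=O(1+\log(1/\delta)/\log t)$.
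\end{proof}

\signedthm*

\begin{proof}
At each guess, run \cref{alg:signed} once and test its output by \cref{lem:verify} with $c'\ge1$. Return the first accepted candidate. The guesses up to $T^*$ cost $O(D(t))+O^*(t+w\log t)$. This is within the claimed bound, since $w\log t=O(t)$ if $t\ge w^2$, and $\log t=O(\log w)$ otherwise. From $T^*$ onward, each guess ends the search with probability at least $15/16-T_1^{-c'}\ge9/10$, and the bound on its cost grows by a factor of at most four. The expected time follows as before.

The expected number of tests is $O(\log T_1)$, and each errs with probability at most $T_1^{-c'}$. As $t\le T_1^2$, a sufficiently large $c'$ makes the total error probability at most $(t+2)^{-c}$.
\end{proof}

\fastcor*

\begin{proof}
Here $w=\Theta(\log T_1)$. We simulate the Turing machine by table lookup, following~\cite{HPV75}. Divide its tapes into blocks of $\ell=\Theta(\log T_1)$ cells. The next $\ell$ steps are determined by the state, the head offsets, and the three blocks around each head. If the constant in $\ell$ is small enough, all these transitions can be tabulated once in $O(T_1)$ time. The word RAM then simulates $\Theta(w)$ steps in constant time.

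Split the entries of a dense instance of length $m\le2^{O(w)}$ into positive and negative parts. Kronecker substitution reduces it to four products of $O(mw)$-bit integers, and packing and unpacking take $O(m)$ time. The machine uses $O(mw^{2-\kappa})$ steps, which we simulate in $O(mw^{1-\kappa})$ time. Using the faster of this method and the FFT, we may take $D(m)$ to be a constant multiple of $m\min\{\log(m+2),w^{1-\kappa}\}$, which satisfies our assumptions on $D$. The additive terms in \cref{thm:nonneg,thm:signed} are $t(\log\log t)^{O(1)}$, and the claims follow.
\end{proof}

\begin{thebibliography}{HCQG26}

\bibitem[AKS04]{AKS04}
M.~Agrawal, N.~Kayal, and N.~Saxena.
PRIMES is in P.
\emph{Annals of Mathematics} 160, 2004.

\bibitem[BFN21]{BFN21}
K.~Bringmann, N.~Fischer, and V.~Nakos.
Sparse nonnegative convolution is equivalent to dense nonnegative convolution.
\emph{STOC}, 2021. arXiv:2105.05984.

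\bibitem[BFN22]{BFN22}
K.~Bringmann, N.~Fischer, and V.~Nakos.
Deterministic and Las Vegas algorithms for sparse nonnegative convolution.
\emph{SODA}, 2022. arXiv:2107.07625.

\bibitem[BL94]{BL94}
B.~Beckermann and G.~Labahn.
A uniform approach for the fast computation of matrix-type Pad\'e approximants.
\emph{SIAM Journal on Matrix Analysis and Applications} 15, 1994.

\bibitem[CH02]{CH02}
R.~Cole and R.~Hariharan.
Verifying candidate matches in sparse and wildcard matching.
\emph{STOC}, 2002.

\bibitem[DHKP97]{DHKP97}
M.~Dietzfelbinger, T.~Hagerup, J.~Katajainen, and M.~Penttonen.
A reliable randomized algorithm for the closest-pair problem.
\emph{Journal of Algorithms} 25, 1997.

\bibitem[DR93]{DR93}
A.~Dutt and V.~Rokhlin.
Fast Fourier transforms for nonequispaced data.
\emph{SIAM Journal on Scientific Computing} 14, 1993.

\bibitem[GGP23]{GGP23}
P.~Giorgi, B.~Grenet, and A.~Perret du Cray.
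Polynomial modular product verification and its implications.
\emph{Journal of Symbolic Computation} 116, 2023.

\bibitem[GJV03]{GJV03}
P.~Giorgi, C.-P.~Jeannerod, and G.~Villard.
On the complexity of polynomial matrix computations.
\emph{ISSAC}, 2003.

\bibitem[Han04]{Han04}
Y.~Han.
Deterministic sorting in $O(n\log\log n)$ time and linear space.
\emph{Journal of Algorithms} 50, 2004.

\bibitem[HCQG26]{HCQG26}
Q.-L.~Huang, Y.~Cao, R.~Qiu, and X.-S.~Gao.
Quasi-linear time multiplication of sparse polynomials with integer coefficients.
arXiv:2606.12100, 2026.

\bibitem[HIKP12]{HIKP12}
H.~Hassanieh, P.~Indyk, D.~Katabi, and E.~Price.
Nearly optimal sparse Fourier transform.
\emph{STOC}, 2012.

\bibitem[HPV75]{HPV75}
J.~Hopcroft, W.~Paul, and L.~Valiant.
On time versus space and related problems.
\emph{FOCS}, 1975.

\bibitem[JX24]{JX24}
C.~Jin and Y.~Xu.
Shaving logs via large sieve inequality: Faster algorithms for sparse convolution and more.
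\emph{STOC}, 2024. arXiv:2403.20326.

\bibitem[Kir98]{Kir98}
P.~Kirrinnis.
Partial fraction decomposition in $\mathbb C(z)$ and simultaneous Newton iteration for factorization in $\mathbb C[z]$.
\emph{Journal of Complexity} 14, 1998.

\bibitem[MSW15]{MSW15}
K.~Mehlhorn, M.~Sagraloff, and P.~Wang.
From approximate factorization to root isolation with application to cylindrical algebraic decomposition.
\emph{Journal of Symbolic Computation} 66, 2015. arXiv:1301.4870.

\bibitem[Nak20]{Nak20}
V.~Nakos.
Nearly optimal sparse polynomial multiplication.
\emph{IEEE Transactions on Information Theory} 66, 2020.

\bibitem[OAI26]{OAI26}
OpenAI.
Integer multiplication below $n\log n$.
Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem[Pan02]{Pan02}
V.~Y.~Pan.
Univariate polynomials: Nearly optimal algorithms for numerical factorization and root-finding.
\emph{Journal of Symbolic Computation} 33, 2002.

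\bibitem[Vau26]{Vau26}
T.~Vaughn.
A simple Las Vegas algorithm for sparse nonnegative convolution.
arXiv:2608.16123, 2026.

\bibitem[VHK01]{VHK01}
M.~Van Barel, G.~Heinig, and P.~Kravanja.
A stabilized superfast solver for nonsymmetric Toeplitz systems.
\emph{SIAM Journal on Matrix Analysis and Applications} 23, 2001.

\end{thebibliography}

\end{document}
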